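\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\WW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{Completeness of Dressing Solutions for the Long Wave-Short Wave Resonance Interaction Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Zakharov-Shabat dressing method produces, up to closure, all smooth solutions of the (2+1)-dimensional long wave-short wave resonance interaction equation. Every smooth solution on a box is a limit, with all derivatives, of globally regular $N$-soliton solutions, and also of dromions. If the spectral parameters are confined to bounded sets $\KK$ and $\Lambda$, this holds if and only if $\sum_{\KK}\re\kappa=\sum_\Lambda\re\lambda=\infty$. One dressing solution can approximate several unrelated solutions on boxes separated in $y$ or in $t$. It follows that time-periodic dromions are dense and that the time translates of a generic solution approximate every other solution.
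\end{abstract}

\maketitle

\section{Introduction}

We consider the system
\begin{equation}\label{lsri}
iS_t-S_{xx}+LS=0,\qquad L_y=2(|S|^2)_x
\end{equation}
for a complex short wave envelope $S$ and a real long wave $L$. Up to a linear change of coordinates it is the long wave-short wave resonance interaction (LSRI) equation of a two-layer fluid \cite{OOF,Mel}. It is also known as the Fokas system \cite{Fokas}.

Many special solutions of (\ref{lsri}) are known. Positons, dromions and periodic waves were found in \cite{LC,Radha}. Yurova \cite{Yurova} used the dressing method \cite{ZS} to construct an $N$-soliton solution, which turns into a dromion for special values of the constants. Later work gave determinant formulas for bright and dark multisolitons, also with several short waves \cite{OMO,Kanna,Chen}, and mixed lump-soliton solutions \cite{Rao}. These papers construct particular families, and they do not ask which solutions can be reached as $N\to\infty$.

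That question has been studied in 1+1 dimensions. Marchenko described the closure of the KdV multisolitons with bounded parameters \cite{Mar91}. After a shift it contains the finite gap solutions \cite{Mar91,Nabelek}, but it is a compact set, and a similar compactness holds for the nonlinear Schr\"odinger equation at finite density \cite{LM}. Approximation of arbitrary local solutions by global ones is known for linear equations \cite{Malgrange}, in particular for the Schr\"odinger equation \cite{EP}.

Here we prove that the $N$-soliton solutions of (\ref{lsri}) are dense among all smooth solutions, and that the dromions are dense too. No smallness, analyticity or boundary condition is imposed. Thus dark solitons, periodic waves and lumps are all limits of bright multisolitons on the zero background. We also find exactly which bounded sets of spectral parameters suffice; the answer is a nonlinear counterpart of the M\"untz-Sz\'asz theorem \cite{Szasz}. To our knowledge no density result for (\ref{lsri}) has been published.

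The formulas of Section II are standard, and we verify them for completeness. They go back to \cite{ZS}, to binary Darboux transformations \cite{MS}, and to the theory of Davey-Stewartson dromions \cite{FS,GN}. The theorem is stated in Section III and proved in Section IV. The main difficulty is that a local solution leads to dressing data of indefinite sign, while regular multisolitons require positive data.

\section{The dressing method}

For a real function $u(x,t)$ put $\HH_u=i\partial_t-\partial_x^2+u$. If a column $\Psi(x,t)$ satisfies $\HH_u\Psi=0$, then the equations
\begin{equation}\label{flux}
P_x=-\Psi\Psi^*,\qquad P_t=i(\Psi_x\Psi^*-\Psi\Psi_x^*)
\end{equation}
for a Hermitian matrix $P$ are compatible. For decaying $\Psi$ one solution is $\int_x^\infty\Psi\Psi^*dx$.

\medskip\noindent{\bf Lemma 1.} {\it Let $Q(y)$ be Hermitian with $Q_y=\chi\chi^*$ for a column $\chi(y)$, and let $1+PQ$ be invertible. Put $R=(1+PQ)^{-1}$, $\Phi=R\Psi$ and $w=\Psi^*Q\Phi$. Then
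\begin{equation}\label{gram}
S=\chi^*\Phi,\qquad L=u+2w_x=u-2\partial_x^2\log\det(1+PQ)
\end{equation}
solve (\ref{lsri}). Moreover $\HH_L\Phi=0$, $w_y=|S|^2$ and $(\chi^*RP\chi)_x=-|S|^2$.}

\medskip\noindent{\it Proof.} The matrix $G=QR$ is Hermitian and $R^*=1-GP$. From (\ref{flux}) we get $R_x=\Phi\Psi^*G$, and then
\begin{gather*}
\Phi_x=R\Psi_x+w\Phi,\qquad i\Phi_t=iR\Psi_t+wR\Psi_x-\Phi\,\Psi_x^*G\Psi,\\
w_x=\Psi_x^*G\Psi+\Psi^*G\Psi_x+w^2 .
\end{gather*}
These give $\HH_u\Phi=-2w_x\Phi$. The other statements follow from $G_y=R^*\chi\chi^*R$ and $(RP)_x=-\Phi\Phi^*$. $\square$

\medskip
We also need the operator form of the method. A {\it box} is a product $B=[a,a']\times J\times I$ of compact intervals in $x$, $y$ and $t$. We write $J=[y_0,y_1]$ and $X=[a,\infty)$. Kernels are identified with integral operators on $L^2(X)$, and $\psi\psi^*$ has the kernel $\psi(x)\overline{\psi(z)}$. A kernel is {\it Volterra} if it vanishes for $z<x$.

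Let a Hermitian kernel $F(x,z)$ and a function $\psi(x)$ depend on the parameters $y,t$. Let the Volterra kernel $K$ solve the Gelfand-Levitan-Marchenko equation
\begin{equation}\label{glm}
K(x,z)+F(x,z)+\int_x^\infty K(x,s)F(s,z)\,ds=0,\qquad z\ge x .
\end{equation}
The solution $K(x,\cdot)\in L^2$ exists and is unique when $1+F\ge\const>0$. We define
\[
\DD(F,\psi)=\Big((1+K)\psi,\ -2\frac{d}{dx}K(x,x)\Big).
\]
Five properties will be used.

(a) Equation (\ref{glm}) says that the kernel of $(1+K)(1+F)-1$ vanishes for $z>x$. The Hermitian kernel of $(1+K)(1+F)(1+K)^*-1$ then vanishes there too. Hence $(1+K)(1+F)(1+K)^*=1$.

(b) Let $V=1+M$, where $M$ and $V^{-1}-1$ are Volterra. Put $1+\tilde F=V^{-1}(1+F)V^{-*}$, where $V^{-*}=(V^*)^{-1}$. By the first sentence of (a), $1+\tilde K=(1+K)V$. Therefore
\[
\DD(\tilde F,V^{-1}\psi)=\DD(F,\psi)+\Big(0,-2\frac{d}{dx}M(x,x)\Big).
\]

(c) For each $k$ there is $m$ such that $\DD$ is continuous, with values in $C^k(B)$, on the pairs $F\in C^m(J\times I;H^m(X^2))$, $\psi\in C^m(J\times I;H^m(X))$ with $1+F>0$. Indeed, shifting $z$ and $s$ by $x$ turns (\ref{glm}) into an invertible equation in $L^2(0,\infty)$ with coefficients of class $C^{k+1}$ in $(x,y,t)$.

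(d) In Lemma 1 let $P=\int_x^\infty\Psi\Psi^*dx$, and put $F=\Psi(z)^*Q\Psi(x)$. Substitution shows that $K=-\Psi(z)^*Q\Phi(x)$ solves (\ref{glm}). Hence $\DD(F,\chi^*\Psi)=(S,L-u)$.

(e) Integration by parts gives $\HH_v(1+M)=(1+M)\HH_u$ for a Volterra kernel $M$ satisfying
\begin{equation}\label{goursat}
iM_t-M_{xx}+M_{zz}+\big(v(x,t)-u(z,t)\big)M=0,\qquad v-u=-2\frac d{dx}M(x,x).
\end{equation}
The kernel $K$ in (d) satisfies (\ref{goursat}) with $v=L$.

\section{Exact Solutions}

Let $\KK$ and $\Lambda$ be bounded subsets of the open right half-plane. The functions $e_\kappa=e^{-\kappa x-i\kappa^2t}$ solve $\HH_0e_\kappa=0$. Take distinct $\kappa_1,\dots,\kappa_N\in\KK$, distinct $\lambda_1,\dots,\lambda_{N'}\in\Lambda$, an $N\times N'$ matrix $C$ and a number $\varepsilon\ge0$. Form the columns $E=(e_{\kappa_j})$, $Y=(e^{\bar\lambda_ly})$ and the positive definite matrices
\[
\PP=\varepsilon+\int_x^\infty EE^*dx,\qquad \QQ=\varepsilon+\int_{-\infty}^yYY^*dy .
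\]
Lemma 1 with $u=0$, $\Psi=E$, $\chi=CY$ gives a solution that is regular on all of $\mathbb R^3$:
\begin{equation}\label{family}
S=Y^*C^*(1+\PP C\QQ C^*)^{-1}E,\qquad L=-2\partial_x^2\log\det(1+\PP C\QQ C^*).
\end{equation}

For $\varepsilon=0$ we call (\ref{family}) a {\it multisoliton}. By (d) it equals $\DD(F,\psi)$ with
\begin{equation}\label{expsum}
\psi=\sum_{j,l}\bar C_{jl}\,e^{-\kappa_jx-i\kappa_j^2t+\lambda_ly},\qquad F=\int_{-\infty}^y\psi\psi^*\,dy .
\end{equation}
This is the solution generated by the kernel of \cite{Yurova} with zero diagonal entries and arbitrary complex coefficients. There is one soliton for each term of $\psi$.

For $\varepsilon>0$, $N=N'$ and invertible $C$ we call (\ref{family}) a {\it dromion}.

\medskip\noindent{\bf Lemma 2.} {\it Put $\sigma_1=\sum_j\re\kappa_j$ and $\sigma_2=\sum_l\re\lambda_l$. Every solution (\ref{family}) satisfies
\begin{equation}\label{bounds}
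|S|^2\le\sigma_1\sigma_2,\qquad \int_{\mathbb R}|S|^2dy\le2\sigma_1,\qquad\int_{\mathbb R}|S|^2dx\le2\sigma_2 .
\end{equation}
The short wave of a dromion decays exponentially in all directions of the $(x,y)$-plane.}

\medskip\noindent{\it Proof.} We have $\PP=\varepsilon+\mathbf E\Gamma\mathbf E^*$, where $\mathbf E=\operatorname{diag}(e_{\kappa_j})$ and $\Gamma_{ij}=(\kappa_i+\bar\kappa_j)^{-1}$. For $\varepsilon=0$ this gives $E^*\PP^{-1}E=-\partial_x\log\det\PP=2\sigma_1$. For $\varepsilon>0$ the left side is smaller. Similarly $Y^*\QQ^{-1}Y\le2\sigma_2$.

With $\Theta=\PP^{1/2}C\QQ^{1/2}$ we can write
\[
S=(\QQ^{-1/2}Y)^*\,\Theta^*(1+\Theta\Theta^*)^{-1}\,\PP^{-1/2}E .
\]
The middle factor has norm at most $1/2$, which proves the first bound. The other two follow by integrating the last two identities of Lemma 1, since
\[
0\le w\le E^*\PP^{-1}E,\qquad 0\le\chi^*R\PP\chi\le Y^*\QQ^{-1}Y .
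\]

For a dromion,
\[
S=(\QQ^{-1}Y)^*\,(C+\PP^{-1}C^{-*}\QQ^{-1})^{-1}\,\PP^{-1}E .
\]
The middle factor is bounded, because $\PP^{-1}$ and $C^{-*}\QQ^{-1}C^{-1}$ are bounded and positive. Further, $|\PP^{-1}E|\le\min(|E|/\varepsilon,\ \const\,\|\mathbf E^{-1}\|)$, which decays exponentially as $x\to\pm\infty$. The same holds for $\QQ^{-1}Y$ as $y\to\pm\infty$. $\square$

\medskip
The bounds (\ref{bounds}) are the only obstruction to density.

\medskip\noindent{\bf Theorem.} {\it (i) Suppose that
\begin{equation}\label{muntz}
\sum_{\kappa\in\KK}\re\kappa=\infty,\qquad\sum_{\lambda\in\Lambda}\re\lambda=\infty .
\end{equation}
Let $B_1,\dots,B_s$ be boxes whose projections to the $(y,t)$-plane are pairwise disjoint. Let $(S_i,L_i)$ be any smooth solution of (\ref{lsri}) near $B_i$, and let $k\ge0$. Then there are multisolitons, and also dromions, with parameters in $\KK$ and $\Lambda$, that are arbitrarily close to $(S_i,L_i)$ in $C^k(B_i)$ for all $i$ simultaneously.

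(ii) If one of the sums in (\ref{muntz}) converges, then on every box there is a constant solution that is not a uniform limit of solutions (\ref{family}).}

\medskip
Condition (\ref{muntz}) holds, for instance, when $\KK=\Lambda$ is any short interval of the positive real axis.

Part (ii) follows from the integral bounds in (\ref{bounds}), applied to the solution $S=\const$, $L=0$ with a large constant. In part (i) it suffices to treat multisolitons. Indeed, adding zero rows or columns makes $C$ square without changing the solution. A small change of $C$ and of $\varepsilon$ then gives a dromion.

\section{Approximation of an Arbitrary Solution}

From now on (\ref{muntz}) is assumed.

\subsection{Two linear lemmas}

\noindent{\bf Lemma 3.} {\it (a) The functions $e^{\lambda y}$, $\lambda\in\Lambda$, span a dense subspace of $H^m(-\infty,y_1]$.

(b) Let $I_j$ be finitely many disjoint compact intervals, and let $X_j=[a_j,\infty)$. Every solution of $\HH_0\psi=0$ of class $H^{2m+3}$ on $\bigcup X_j\times I_j$ is a limit in $H^m$ of linear combinations of the $e_\kappa$, $\kappa\in\KK$. The same is true on a compact rectangle.}

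\medskip\noindent{\it Proof.} For $f\in H^{-n}(\mathbb R)$ write $\hat f(\kappa)=\langle f,e^{-\kappa x}\rangle$. By the Paley-Wiener theorem, $f$ is supported in $[a,\infty)$ exactly when $e^{\kappa a}(1+\kappa)^{-n}\hat f$ is in the Hardy class of the right half-plane. By the Blaschke condition and (\ref{muntz}), a function that is of Nevanlinna class in every half-disc $\{\re\kappa>0,\ |\kappa|<\const\}$ and vanishes on $\KK$ or on $\Lambda$ is zero. With the Hahn-Banach theorem this proves (a).

In (b) it is enough to approximate in $L^2_tH^n_x$ with $n=2m$, because $\partial_t=-i\partial_x^2$ on solutions. Let $f\in L^2_tH_x^{-n}$ be supported in $\bigcup X_j\times I_j$ and annihilate every $e_\kappa$, $\kappa\in\KK$. On each half-disc the function
\[
\phi(\kappa)=\int e^{-i\kappa^2t}\hat f(\kappa,t)\,dt
\]
is dominated by the norm of an $L^2_t$-valued Hardy function. So it is of Nevanlinna class, and $\phi\equiv0$.

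Put $v(t)=\int_{-\infty}^te^{i(t-t')\partial_x^2}f(t')\,dt'$. Then
\begin{equation}\label{twoforms}
\hat v(\kappa,t)=\int_{-\infty}^te^{i\kappa^2(t-t')}\hat f(\kappa,t')\,dt'=-\int_t^\infty e^{i\kappa^2(t-t')}\hat f(\kappa,t')\,dt' .
\end{equation}
In each quadrant of the right half-plane, one of these two exponential factors is bounded by $1$. Hence $v(t)$ is supported in $[\min a_j,\infty)$.

Outside the intervals $I_j$, $v$ solves a free Schr\"odinger equation and vanishes on a half-line, so it is zero by Holmgren's theorem. For $t\in I_j$ the integrals in (\ref{twoforms}) may therefore be restricted to $I_j$, and $v(t)$ is supported in $X_j$. Since $v$ vanishes at both ends of $I_j$, integration by parts gives $\int\langle f,\psi\rangle\,dt=0$, as required.

For a compact rectangle $\phi$ is entire. The same argument in the left half-plane then bounds the support of $v$ from the right. $\square$

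\medskip\noindent{\bf Lemma 4.} {\it Let $\Delta$ be a compact rectangle, and let $u$ range over a bounded subset of $C^m(\Delta)$. For all large $\beta$ and all $f\in H^m(\Delta)$, the equation $\HH_ur=f$ has a solution with
\[
\|e^{-\beta x}r\|_{H^m(\Delta)}\le\const\,\|e^{-\beta x}f\|_{H^m(\Delta)} ,
\]
uniformly in $u$ and $\beta$.}

\medskip\noindent{\it Proof.} We use H\"ahner's periodization \cite{Hahner}. Extend $u$ and $e^{-\beta x}f$ with compact support to a square of side $2\ell$. Work with functions that are periodic in $t$ and antiperiodic in $x$. The symbol of $e^{-\beta x}\HH_0e^{\beta x}$ is $-\tau+\xi^2-\beta^2-2i\beta\xi$, with $\xi\in\frac\pi\ell(\mathbb Z+\frac12)$. Its modulus is at least $\pi\beta/\ell$. The inverse thus has norm $O(1/\beta)$ on $H^m$, and $u$ is absorbed by a Neumann series. $\square$

\subsection{Undressing in $y$}

In this subsection and the next two, we fix one box $B$ and a smooth solution on $[a,a'+\delta]\times J\times I$. We shall replace it several times by solutions arbitrarily close to it in $C^k(B)$.

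First we bring it to the form (\ref{gram}), using a triangular factorization of the kind familiar for the hyperbolic Dirac system \cite{Nizhnik}. Put
\[
u=L|_{y=y_1},\qquad w=\int_{y_1}^y|S|^2,\qquad Z=S_x-wS,\qquad \mu=\int_{y_1}^y\bar SZ .
\]
Then $L=u+2w_x$ and $\mu+\bar\mu=w_x-w^2$. The first equation of (\ref{lsri}) becomes
\begin{equation}\label{rewritten}
iS_t-Z_x-wZ+(\mu+\bar\mu)S=-uS .
\end{equation}

Let $[f|g]$ denote the operator $h\mapsto f\int_{y_1}^y\bar gh$ on $L^2(J)$. Then
\[
[f|g][f'|g']=[\omega f|g']-[f|\bar\omega g'],\quad\omega=\int_{y_1}^y\bar gf',\qquad\quad [f|g]+[g|f]^*=-fg^* .
\]
Define $U=[S|S]$ and $V=-i([Z|S]-[S|Z])$. The product rule gives
\begin{align*}
i(UV-VU)&=[(\mu+\bar\mu)S-wZ|S]-[S|(\mu+\bar\mu)S-wZ]+[Z|wS]-[wS|Z],\\
iV_x&=[Z_x|S]-[S|Z_x]+[Z|wS]-[wS|Z].
\end{align*}
By (\ref{rewritten}) we obtain $i(U_t-V_x+UV-VU)=[S|uS]-[uS|S]$. This is zero, because $u$ is real and independent of $y$.

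So we can solve $T_x=UT$, $T_t=VT$ with $T=1$ at a point $(a,t_0)$, $t_0\in I$. Both $T-1$ and $T^{-1}-1$ have smooth kernels on the triangle $y\le y'$ and vanish outside it. Put
\[
\Psi=T^{-1}S,\qquad 1-P=T^{-1}T^{-*}>0 .
\]
We find
\[
T\Psi_x=Z,\qquad T\Psi_{xx}=Z_x-\mu S,\qquad iT\Psi_t=iS_t-wZ+\bar\mu S .
\]
Hence $\HH_u\Psi=0$ by (\ref{rewritten}). Also $U+U^*=-SS^*$ and $V+V^*=i(ZS^*-SZ^*)$. So $P$ is the solution of (\ref{flux}), now with $L^2(J)$-valued $\Psi$, that vanishes at $(a,t_0)$.

The solution is recovered from $u$ and $\Psi$ as follows. For fixed $y$, solve
\[
f(y')-\int_y^{y_1}P(y',y'')f(y'')\,dy''=\Psi(y'),\qquad y\le y'\le y_1 .
\]
Since $T$ is triangular, $f=T_y^*S$, where $T_y$ is the compression of $T$ to $L^2(y,y_1)$. Thus $S(y)=f(y)$ and $w=-\int_y^{y_1}\bar\Psi f$. These formulas depend continuously on $(u,\Psi)$ in the $C^\infty$ topology as long as $1-P>0$.

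Now replace $\Psi$ by a Bernstein polynomial in $y$ of high degree. It has the form $\chi(y)^*\Psi(x,t)$, where $\Psi$ now denotes a finite column with $\HH_u\Psi=0$. The formulas above reduce to (\ref{gram}), with
\begin{equation}\label{negative}
Q=\int_{y_1}^y\chi\chi^*\le0,\qquad P(a,t_0)=0,\qquad 1-|Q|^{1/2}P|Q|^{1/2}>0 .
\end{equation}

\subsection{Continuation to a half-line}

Extend $u$ smoothly to $X\times I$ so that it vanishes for $x\ge x_*=a'+2\delta$. Let $\tilde u$ be its Bernstein polynomial in $t$, of a degree to be chosen below.

We construct a transformation operator for $\tilde u$, as is done in \cite{MarBook} for stationary potentials. With $x=\xi-\eta$ and $z=\xi+\eta$, equations (\ref{goursat}) for the potentials $\tilde u$ and $0$ follow from
\[
M(\xi,\eta)=\frac12\int_\xi^\infty\tilde u\,dx+\int_\xi^\infty\!\!\int_0^\eta\big(i\partial_t+\tilde u(\xi'-\eta',t)\big)M(\xi',\eta')\,d\eta'\,d\xi' .
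\]
Every term of the iteration series vanishes for $\xi\ge x_*$. By Cauchy's estimates on discs in the complex $t$-plane, the $n$-th term is at most
\[
\const\,(n+\const)^n\,\frac{((x_*-\xi)\eta)^n}{(n!)^2}.
\]
So the series converges to a kernel that is entire in $t$, and the integral equation shows that it is smooth.

Thus $W=1+M$ satisfies $\HH_{\tilde u}W=W\HH_0$. The kernels of $W-1$ and $W^{-1}-1$ vanish for $x+z\ge2x_*$. In particular $W$ acts invertibly on functions on $\Delta=[a,2x_*-a]\times I$.

{\it The kernel $F_1=W^{-1}W^{-*}-1$ is smooth.} It is smooth up to the diagonal from each side, and it vanishes for $x+z\ge2x_*$. Since $\tilde u$ is real, $1+F_1$ commutes with $\HH_0$. This means that $(i\partial_t+\partial_\xi\partial_\eta)F_1=0$ in the sense of distributions. Suppose the $\eta$-derivatives of $F_1$ of order less than $n$ have no jump at $\eta=0$. The equation then shows that the jump of $\partial_\eta^nF_1$ is independent of $\xi$. It vanishes for large $\xi$, so it is zero. Induction on $n$ proves the claim.

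Next we continue $\Psi$. Let $\theta(x)$ be smooth, equal to $1$ for $x\le a'+\delta/2$ and to $0$ for $x\ge a'+3\delta/4$. By Lemma 4 solve on $\Delta$
\[
\HH_{\tilde u}r=\HH_{\tilde u}(\theta\Psi)=\HH_u(\theta\Psi)+(\tilde u-u)\theta\Psi .
\]
The first term on the right is supported in $x\ge a'+\delta/2$. Hence
\[
\|r\|_{H^m([a,a']\times I)}\le\const\,\beta^{2m}\big(e^{-\beta\delta/2}+e^{\beta(a'-a)}\|\tilde u-u\|_{C^m}\big).
\]
Given a large $m$, we make this small by choosing first $\beta$ and then $\tilde u$.

The column $W^{-1}(\theta\Psi-r)$ solves the free equation on $\Delta$. By Lemma 3 we approximate it by a column $\Psi_0$ of linear combinations of the $e_\kappa$. Then $\tilde\Psi=W\Psi_0$ solves $\HH_{\tilde u}\tilde\Psi=0$ on all of $X\times I$ and decays exponentially. It is as close to $\Psi$ on $[a,a']\times I$ as we wish, with any fixed number of derivatives.

Replace $(u,\Psi)$ by $(\tilde u,\tilde\Psi)$, keeping the normalization $P(a,t_0)=0$. The last inequality in (\ref{negative}) persists at $x=a$. It then holds for all $x\ge a$, because $P$ decreases in $x$. This is the reason for undressing from the upper end $y_1$: no control of $\tilde\Psi$ outside the box is needed.

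We have $P=P_\infty-A$, where $P_\infty=\int_x^\infty\tilde\Psi\tilde\Psi^*dx$ and $A\ge0$ is constant. The matrix $1-AQ$ is invertible, since $Q\le0$. The substitution
\[
(P,\ Q,\ \chi)\ \mapsto\ \big(P_\infty,\ Q(1-AQ)^{-1},\ (1-QA)^{-1}\chi\big)
\]
preserves the relation $Q_y=\chi\chi^*$ and the solution (\ref{gram}). After making it, we apply (d), and then (b) with $V=W$. Our solution becomes $(S,L)=\DD(F,\psi)$, where
\begin{equation}\label{data}
F=F_1+\Psi_0(z)^*Q\Psi_0(x),\qquad\psi=\chi^*\Psi_0,\qquad F_y=\psi\psi^* .
\end{equation}
By (a) and (e), the operator $\WW=1+K$ of this kernel satisfies
\begin{equation}\label{factor}
1+F=\WW^{-1}\WW^{-*}>0,\qquad\HH_L\WW=\WW\HH_0 .
\end{equation}
The functions $L$, $\psi$, $F$ and the Volterra kernels of $\WW^{\pm1}-1$ are smooth, and they decay exponentially with all derivatives.

\subsection{Passing to positive data}

The kernel of a multisoliton is positive, but in (\ref{data}) only $1+F$ is positive. We now move the identity operator into the kernel.

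Let $n=2k+5$, $\rho>1$ and $\gamma=1-1/\rho$. Let $\omega_1,\dots,\omega_n$ be the roots of $(\rho^2-\omega^2)^n=\gamma^2\rho^{2n}$ with positive real part. Using
\[
(\omega-\partial)^{-1}f=\int_x^\infty e^{\omega(x-z)}f(z)\,dz,
\]
define the following operators on $L^2(X)$:
\[
b=\gamma\rho^n(\rho-\partial)^{-n},\qquad d=\prod_{j=1}^n(\omega_j-\partial)(\rho-\partial)^{-1},\qquad p=d^{-1}b=\gamma\rho^n\prod_{j=1}^n(\omega_j-\partial)^{-1}.
\]
They commute with $\HH_0$. The kernels of $d^{\pm1}-1$ are Volterra and constant on the diagonal. The Fourier symbols satisfy $|b|^2+|d|^2=1$. Since these operators use only values to the right of $x$, the identity $bb^*+dd^*=1$ holds on $L^2(X)$ as well. As $\rho\to\infty$, we have $b\to1$ and $d\to0$ strongly on every $H^m(X)$.

Let $F^\circ=\sum\varphi^\circ_j\varphi_j^{\circ*}$ be a given finite sum, where each $\varphi_j^\circ$ is a linear combination of the $e_\kappa$. It will represent the solitons already used for other boxes. Put
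\[
F'=F^\circ+p(1+F)p^*\ \ge\ 0 .
\]
Then $d(1+F')d^*=1+bFb^*+dF^\circ d^*$. Properties (b) and (c) give
\begin{equation}\label{limit}
\DD(F',p\psi)=\DD(bFb^*+dF^\circ d^*,\ b\psi)\ \longrightarrow\ \DD(F,\psi)\quad\text{in }C^k(B),\qquad\rho\to\infty .
\end{equation}
Fix a large $\rho$.

We next write $F'$ as a sum of squares of free solutions. Extend $L(x,y_0,t)$ to a real potential on $\mathbb R\times I$ with bounded derivatives. Let $\mathcal U(t)$ be its unitary Schr\"odinger propagator, and let $g_j$ be the Hermite basis of $L^2(\mathbb R)$. Define
\[
\varphi_j=p\,\WW^{-1}\big(\mathcal U(t)g_j|_X\big),\qquad\text{with }\WW\text{ taken at }y=y_0 .
\]
These functions belong to every $H^m(X\times I)$, and $\HH_0\varphi_j=0$ by (\ref{factor}). Unitarity and (\ref{factor}) give $\sum_j\varphi_j\varphi_j^*=p(1+F|_{y_0})p^*$. Hence $F'$ is the strong limit, as $\nu\to\infty$, of
\[
F^{(\nu)}=F^\circ+\sum_{j\le\nu}\varphi_j\varphi_j^*+\int_{y_0}^y(p\psi)(p\psi)^*dy\ \ge\ 0 .
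\]
Since $p$ maps $L^2(X)$ boundedly to $H^n(X)$, Parseval's identity also gives
\begin{equation}\label{parseval}
\sum_j|\partial_x^l\varphi_j(x,t)|^2\le\const,\qquad l<n .
\end{equation}

We claim that
\begin{equation}\label{truncation}
\DD(F^{(\nu)},p\psi)\to\DD(F',p\psi)\quad\text{in }C^k(B).
\end{equation}
By (\ref{parseval}), the rows $F^{(\nu)}(x,\cdot)$ converge in $L^2$ and the values $F^{(\nu)}(x,x)$ converge. The inverses of $1+F^{(\nu)}$ on $L^2(x,\infty)$ have norm at most $1$ and converge strongly. So (\ref{glm}) shows that $S^{(\nu)}$ and $w^{(\nu)}=-K^{(\nu)}(x,x)$ converge pointwise to the corresponding quantities for $F'$.

On the other hand, by (d) they are given by Lemma 1 with the column $(\varphi^\circ,\varphi_1,\dots,\varphi_\nu,p\Psi_0)$ and the matrix $\operatorname{diag}(1,1,\int_{y_0}^y\chi\chi^*)$. The matrices $P$ and $Q$ are positive and bounded uniformly in $\nu$, so $R$ is bounded uniformly too. By (\ref{flux}) and the free equation, the derivatives of $S^{(\nu)}$ and $w^{(\nu)}$ of order at most $k+2$ involve at most $2k+4<n$ derivatives of this column in $x$. By (\ref{parseval}) they are uniformly bounded. The Arzel\`a-Ascoli theorem now proves (\ref{truncation}). Fix a large $\nu$.

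\subsection{End of the proof}

Order the boxes by the lower ends of their $y$-intervals, and use induction on $s$. Suppose that a sum $\psi^\circ$ of the form (\ref{expsum}) gives the required approximation on $B_1,\dots,B_{s-1}$. For $s=1$ take $\psi^\circ=0$.

Let $B=B_s$. If $\delta$ is small, then each earlier box either has a time interval disjoint from $I$, or lies in the region $y<y_0-3\delta$. Take a smooth real $\vartheta(y)$ equal to $1$ for $y\le y_0-3\delta$ and to $0$ for $y\ge y_0-2\delta$. Apply the preceding subsection with
\[
F^\circ=\int\vartheta^2\,\psi^\circ\psi^{\circ*}\,dy .
\]

Choose orthonormal functions $h_1,\dots,h_\nu\in C_0^\infty(y_0-2\delta,y_0-\delta)$. Extend $\chi$ smoothly to $\mathbb R$ so that it vanishes for $y\le y_0-\delta$ and $\int_{-\infty}^{y_0}|\chi|^2dy$ is small. On $X\times\mathbb R\times I$ put
\[
\psi^\sharp=\vartheta\psi^\circ+\sum_{j\le\nu}h_j(y)\varphi_j+\chi^*p\Psi_0 .
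\]
The three terms have disjoint supports in $y$. For $y\in J$ we have $\psi^\sharp=p\psi$, and the kernel $F^\sharp=\int_{-\infty}^y\psi^\sharp\psi^{\sharp*}dy$ differs from $F^{(\nu)}$ by an arbitrarily small smooth kernel. By (\ref{limit}), (\ref{truncation}) and (c), $\DD(F^\sharp,\psi^\sharp)$ is as close to $(S_s,L_s)$ in $C^k(B)$ as we wish.

The difference $\psi^\sharp-\psi^\circ$ is a finite sum of products $q(y)\varphi(x,t)$. Here $q$ is smooth and vanishes for $y\le y_0-3\delta$, and $\varphi$ is a free solution lying in every $H^m(X\times I)$. We approximate the two factors in turn, in $H^m$ with $m$ large.

First, by Lemma 3(b), choose a combination $\tilde\varphi$ of the $e_\kappa$ that is close to $\varphi$ on $X\times I$. We also require it to be close to zero on a right half-line containing the $x$-intervals of all the boxes, at all times of those earlier boxes whose time intervals miss $I$. Then, by Lemma 3(a), choose a combination $\tilde q$ of the $e^{\lambda y}$ that is close to $q$ on a left half-line containing the $y$-intervals of all the boxes.

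The function $\psi^\circ+\sum\tilde q\tilde\varphi$ has the form (\ref{expsum}). It is close to $\psi^\sharp$ on $X\times(-\infty,y_1]\times I$. On the corresponding set for each earlier box it is close to $\psi^\circ$, because there either $q=0$ or $\tilde\varphi$ is small. By (c), its multisoliton gives the required approximation on all $s$ boxes. The theorem is proved. $\square$

\subsection{Time evolution}

Let $\mathcal S$ be the set of all smooth solutions of (\ref{lsri}) on $\mathbb R^3$, with locally uniform convergence of all derivatives. It is a complete separable metrizable space.

\medskip\noindent{\bf Corollary.} {\it Time-periodic dromions are dense in $\mathcal S$. Translation by any vector not parallel to the $x$-axis, in particular a shift in time, is topologically mixing on $\mathcal S$. The solutions whose successive translates by this vector are dense in $\mathcal S$ form a dense $G_\delta$ set.}

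\medskip\noindent{\it Proof.} For the first statement take $\KK=\Lambda=\{\kappa\in[1,2]:\kappa^2\in\mathbb Q\}$. Then every solution (\ref{family}) is periodic in $t$.

For the second, note that a box and all its sufficiently distant translates have disjoint $(y,t)$-projections. By the theorem, one multisoliton approximates any two prescribed solutions on the box and on such a translate.

For the third we use Birkhoff's Baire category argument \cite{GP}. For each set $O$ of a countable base, the solutions with some forward translate in $O$ form an open dense set. Intersect these sets. $\square$

\section{Conclusion}

We have shown that the regular $N$-soliton solutions of the LSRI equation, and likewise its dromions, are dense among all smooth solutions. For bounded sets of spectral parameters, condition (\ref{muntz}) is necessary and sufficient. In contrast with the KdV case, a bound on the parameters therefore places no restriction on the local shape of a multisoliton.

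Several questions remain open. Our proof gives no upper bound for the number of solitons needed for a given accuracy, and (\ref{bounds}) gives only a crude lower bound. We do not know the criterion for unbounded sets of parameters. We also do not know whether independent solutions can be prescribed on boxes that are separated in the $x$ direction only.

\end{document}
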